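\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,eucal}
\usepackage[all]{xy}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\thmref}[1]{Theorem~\ref{#1}}
\nc{\propref}[1]{Proposition~\ref{#1}}
\nc{\lemref}[1]{Lemma~\ref{#1}}
\nc{\secref}[1]{Sect.~\ref{#1}}
\nc{\CA}{\mathcal A}\nc{\CB}{\mathcal B}\nc{\CC}{\mathcal C}
\nc{\CH}{\mathcal H}\nc{\CM}{\mathcal M}\nc{\CN}{\mathcal N}
\nc{\CQ}{\mathcal Q}\nc{\CR}{\mathcal R}
\nc{\bC}{\mathbf C}\nc{\bK}{\mathbf K}\nc{\bL}{\mathbf L}
\nc{\bO}{\mathbf O}\nc{\bP}{\mathbf P}
\nc{\one}{\mathbf 1}
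\nc{\Vect}{\on{Vect}}\nc{\DGCat}{\on{DGCat}}
\nc{\Tr}{\on{Tr}}\nc{\cl}{\on{cl}}\nc{\HH}{\on{HH}_\bullet}
\nc{\End}{\on{End}}\nc{\Maps}{\on{Maps}}
\nc{\Funct}{\on{Funct}}\nc{\Lax}{\on{Lax}}
\nc{\CHom}{\mathcal{H}\!\mathit{om}}\nc{\CEnd}{\mathcal{E}\!\mathit{nd}}
\nc{\id}{\mathrm{id}}\nc{\Id}{\mathrm{Id}}
\nc{\ev}{\mathrm{ev}}\nc{\coev}{\mathrm{coev}}
\nc{\unit}{\mathrm{unit}}\nc{\counit}{\mathrm{counit}}
\nc{\mult}{\mathrm{mult}}\nc{\ins}{\mathrm{ins}}\nc{\Sht}{\mathrm{Sht}}

\begin{document}

\title[The regular character]{The regular character and the toy model for shtukas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Gaitsgory, Kazhdan, Rozenblyum and Varshavsky that compares
the categorical and the 2-categorical trace for a rigid monoidal DG category, algebra and module
structures included, and we deduce their ``S=T'' identity. The original argument relies on traces
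in a symmetric monoidal $(\infty,3)$-category. Ours relies on the formula for the trace on a tensor
product of modules, which is one commutative square in an $(\infty,1)$-category, and on the Yoneda lemma.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In \cite{GKRV}, Gaitsgory, Kazhdan, Rozenblyum and Varshavsky use categorical traces to obtain
topological analogs of two ingredients of V.~Lafforgue's work \cite{Laf}:

\medskip

\noindent--the action of the excursion algebra on automorphic functions;

\medskip

\noindent--the equality of Hecke operators with certain excursion operators, known as ``S=T''.

\medskip

Both rest on one result, \cite[Theorem 3.8.5]{GKRV}, which compares traces taken at two categorical
levels. We give a more elementary proof of this theorem, in its full generality, and derive ``S=T'' from it.

\ssec{The two traces}

\sssec{} \label{sss:setting}

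Let $\CR$ be a rigid monoidal DG category with a monoidal endofunctor $F$. Let $\CM$ be a dualizable
left $\CR$-module category with an $F$-semilinear endofunctor $F_\CM$, so that
$F_\CM(am)\simeq F(a)F_\CM(m)$ coherently. We do not assume that $\CR$ is symmetric, or that
$\CR$ and $\CM$ are compactly generated.

\medskip

Traces in $\DGCat$ give an associative algebra $\Tr(F,\CR)$ and a module $\Tr(F_\CM,\CM)$ over it.
One level higher, there is the category of twisted Hochschild chains
$$\CH:=\HH(\CR,F),$$
which contains the class $\cl(\CM,F_\CM)$; in \cite{GKRV} this object is also written
$\Tr^{\on{enh}}_\CR(F_\CM,\CM)$. Put $\one_\CH:=\cl(\CR,F)$. The definitions are recalled in
Sects.~\ref{sss:L} and \ref{ss:class}. Here is the theorem in question:

\begin{thm} \label{t:main}
There is a canonical isomorphism of associative algebras
$$\Tr(F,\CR)\simeq \CEnd_\CH(\one_\CH)$$
and, for every $(\CM,F_\CM)$, a canonical isomorphism of modules over them
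$$\Tr(F_\CM,\CM)\simeq \CHom_\CH(\one_\CH,\cl(\CM,F_\CM)).$$
\end{thm}

The product on $\CEnd_\CH(\one_\CH)$ is $s\cdot t=t\circ s$, so that $\CHom_\CH(\one_\CH,-)$ is a left
module. This agrees with \cite[Sect. 3.11]{GKRV}, where this algebra appears as a monad on $\Vect$.

\ssec{How does the proof work?}

\sssec{}

Over an ordinary algebra $R$, a finite-dimensional right module $X$ has a character, which is a
functional on $\on{HH}_0(R)$. A finitely generated projective left module $M$ has a class in
$\on{HH}_0(R)$. The value of the character on the class is the dimension of $X\otimes_RM$.

\medskip

This \emph{product formula} holds for algebras in any symmetric monoidal category with relative tensor
products. Take $X$ to be $\CR$, acting on itself from the right. We get a functor $\chi:\CH\to\Vect$,
the \emph{regular character}, with
$$\chi(\cl(\CM,F_\CM))\simeq \Tr(F_\CM,\CM).$$

\sssec{}

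The functor $\chi$ has two further properties:

\medskip

\noindent(a) It is corepresented by $\one_\CH$. This is read off from the definition of rigidity.

\medskip

\noindent(b) The algebra $\Tr(F,\CR)$ acts on it. The reason is that the right action of $\CR$ on
itself, which defines $\chi$, commutes with the left action.

\medskip

By the Yoneda lemma, (a) and (b) give a homomorphism $\Tr(F,\CR)\to\CEnd_\CH(\one_\CH)$ with respect
to which the product formula is linear. The case $\CM=\CR$ shows that it is invertible.

\sssec{}

The difficulty in \thmref{t:main} lies in the higher coherences of the algebra and module structures,
that is, in (b). We obtain all of them at once. The algebra $\Tr(F,\CR)$ and its module
$\Tr(F_\CM,\CM)$ together form a single \emph{ordinary} trace, taken in the $(\infty,1)$-category of
pairs (monoidal category, module category) and right-lax functors. Property (b) is the same product
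formula, applied in that category.

\ssec{Earlier proofs}

\sssec{}

The proof in \cite[Sects. 3.9--3.11]{GKRV} organizes monoidal DG categories and bimodules into a
symmetric monoidal Morita $(\infty,3)$-category. It makes the trace a functor on an
$(\infty,2)$-category of endomorphisms, lifts the induction--restriction adjunction to that
$(\infty,2)$-category, and identifies the resulting monad. None of these steps occurs below, and we do
not form a Morita category at all. The only higher trace functor we use is the one for $\DGCat$, which
is needed to state the theorem.

\sssec{}

A second argument is outlined in \cite[Sect. 3.12]{GKRV}. It identifies the underlying objects of
$\Vect$, and it obtains the algebra and module structures, by an Eckmann--Hilton argument, when $\CR$ is
\emph{symmetric}. Our Propositions \ref{p:product} and \ref{p:corep} are a streamlined form of the first
half of that argument. The new step is \propref{p:action}, which gives the structures for every rigid $\CR$.

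\sssec{}

The product formula is a standard property of Hattori--Stallings traces; see \cite{PS} for its
bicategorical form. The category of pairs is an instance of a construction of Johnson-Freyd and
Scheimbauer \cite{JS}, and \lemref{l:ordinary} is a rereading of the definition of the trace functor
due to Hoyois, Scherotzke and Sibilla \cite{HSS}. To pass from \thmref{t:main} to ``S=T'' we follow the
plan of \cite{GKRV} and compute the class of an object. That computation goes back to Kondyrev and
Prikhodko \cite[Proposition 2.2.3]{KP}; here it is \lemref{l:class}.

\medskip

There are several related treatments. In \cite[Sect. 3]{BCHN} the comparison of traces is interpreted
through the iterated traces of \cite{CP}. Horizontal and vertical traces of small monoidal DG categories
are compared in \cite{GHW}. The trace formalism for semi-rigid categories is developed in \cite[Sect. 7]{Zhu}.

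\ssec{Organization of the paper}

The product formula is proved in \secref{s:char}, and property (a) in \secref{s:regular}.
Property (b) and \thmref{t:main} are proved in \secref{s:alg}. In \secref{s:ST} we deduce the ``S=T''
identity, with any number of legs. No result of \cite{GKRV} is used in the proofs.

\ssec{Notation and conventions}

\sssec{DG categories}

``Category'' means $(\infty,1)$-category. We fix a commutative ring of coefficients and write $\Vect$ for
its derived category. We write $\DGCat$ for presentable stable $\Vect$-linear categories and continuous
linear functors, with the Lurie tensor product. Complexes of morphisms are denoted by $\CHom$, and right
adjoints by a superscript $R$. Products in $\CR$ and actions on modules are written by juxtaposition.

\sssec{Rigidity} \label{sss:rigid}

Following \cite[Chapter 1, Sect. 9.1]{GR}, a monoidal DG category $\CR$ is \emph{rigid} if the functors
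$$\Gamma:=\CHom_\CR(1,-):\CR\to\Vect \quad\text{and}\quad \delta:=\mult^R:\CR\to\CR\otimes\CR$$
are continuous, and $(\mult,\delta)$ is an adjunction of $\CR$-bimodule categories.
A module category over a rigid $\CR$ is dualizable as a module (see \secref{sss:duality}) if and only if
it is dualizable as a DG category \cite[Chapter 1, Sect. 9.4]{GR}. So the hypothesis on $\CM$ can be read
in either sense.

\sssec{Traces of endofunctors} \label{sss:L}

The trace of an endomorphism $g$ of a dualizable object in a symmetric monoidal category is
$\counit\circ(g\otimes\id)\circ\unit\in\End(\one)$.

\medskip

Let $\bL$ be the category of dualizable DG categories with an endofunctor. A morphism
$(\CC_1,G_1)\to(\CC_2,G_2)$ is a functor $t$ with a continuous right adjoint, together with a natural
transformation $tG_1\to G_2t$. The trace extends to a symmetric monoidal functor
$$\Tr:\bL\to\Vect,$$
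see \cite[Sect. 2]{HSS}; we recall its construction in the proof of \lemref{l:ordinary}.

\medskip

In our setting $\CR$ is dualizable (see \secref{sss:self-dual}). The unit, the product, and the action
functor $\mult\otimes_\CR\CM$ have continuous right adjoints. So $(\CR,F)$ is an algebra in $\bL$ and
$(\CM,F_\CM)$ is a module over it. Applying $\Tr$ defines the structures in \thmref{t:main}.

\sssec{Classes of objects} \label{sss:class object}

A compact object $a\in\CC$ with a map $\alpha:a\to G(a)$ is a morphism $(\Vect,\Id)\to(\CC,G)$ in $\bL$.
Its trace is an element $\cl(a,\alpha)\in\Tr(G,\CC)$, given as follows. Regard the evaluation map
$$\CHom(a,-)\otimes a\to\Id_\CC$$
as a morphism in $\CC^\vee\otimes\CC$, and apply to it the functor $\lambda\boxtimes x\mapsto\lambda(G(x))$.
The resulting map $\CHom(a,G(a))\to\Tr(G,\CC)$ sends $\alpha$ to $\cl(a,\alpha)$.
The unit of the algebra $\Tr(F,\CR)$ is $\cl(1,\id)$.

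\section{Classes and characters} \label{s:char}

This section is linear algebra in a symmetric monoidal category $\bO$ that has geometric realizations,
preserved by the tensor product in each variable. All its constructions commute with symmetric monoidal
functors that preserve geometric realizations. We sometimes describe morphisms by their effect on elements.

\ssec{Bimodules}

\sssec{} \label{sss:duality}

Let $A$ and $B$ be algebras in $\bO$. An $(A,B)$-bimodule $N$ is \emph{dualizable} if there are a
$(B,A)$-bimodule $N^*$ and bimodule maps
$$\unit_N:B\to N^*\otimes_AN,\qquad \counit_N:N\otimes_BN^*\to A$$
for which both zigzag composites are isomorphic to the identity. We count the isomorphism for the zigzag
$N\to N$ as part of the duality datum; the datum is then unique up to a contractible space of choices.
We use two standard facts, see \cite[Sect. 4.6.2]{Lu}:

\medskip

\noindent--Dualities compose. The dual of $N\otimes_BN'$ is $N'^*\otimes_BN^*$, with the two units
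nested and the two counits nested.

\medskip

\noindent--A right $B$-module $X$ is dualizable as a $(\one,B)$-bimodule if and only if it is dualizable
in $\bO$. In this case $X^*$ is its dual in $\bO$, and $\unit_X:B\to X^*\otimes X$ is the action map.

\sssec{}

Fix an algebra $R$ with an algebra endomorphism $F$. For $R$-bimodules $P$ and $P'$ put
$$\langle P,P'\rangle:=P\underset{R\otimes R^{\on{rev}}}\otimes P'.$$
We write $[p,p']$ for the image of $p\otimes p'$, so that $[bpa,p']\simeq[p,ap'b]$. For a left module
$N$ and a right module $N'$ we have
$$\langle P,N\otimes N'\rangle\simeq N'\otimes_RP\otimes_RN\simeq\langle N\otimes N',P\rangle.$$

Let $Q$ be $R$ with the bimodule structure $a\cdot r\cdot b=F(a)rb$. By definition,
$$\HH(R,F):=\langle R,Q\rangle.$$

\ssec{The class and the character} \label{ss:class}

\sssec{} \label{sss:class module}

Let $M$ be a left $R$-module, dualizable as an $(R,\one)$-bimodule. A semilinear endomorphism $F_M$ is
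the same as a map of left modules $\alpha_M:M\to Q\otimes_RM$. Consider the bimodule map
$$c_M:M\otimes M^*\xrightarrow{\alpha_M}Q\otimes_RM\otimes M^*\xrightarrow{\counit_M}Q.$$
The \emph{class} of $(M,F_M)$ is the morphism
$$\cl(M,F_M):\one\xrightarrow{\unit_M}M^*\otimes_RM\simeq\langle R,M\otimes M^*\rangle
\xrightarrow{\langle\id,c_M\rangle}\langle R,Q\rangle.$$

For $\bO=\DGCat$ this is the definition of \cite[Sects. 3.8.1--3.8.2]{GKRV}: the three squares in
\cite[Sect. 3.2.1]{GKRV} contribute $\unit_M$, $\alpha_M$ and $\counit_M$.

\sssec{}

Let $X$ be a right $R$-module, dualizable in $\bO$. A semilinear endomorphism $F_X$ is the same as a map
of right modules $\alpha_X:X\otimes_RQ\to X$, namely $x\otimes r\mapsto F_X(x)r$. Consider the map
$$c_X:\langle X^*\otimes X,Q\rangle\simeq X\otimes_RQ\otimes_RX^*\xrightarrow{\alpha_X}
X\otimes_RX^*\xrightarrow{\counit_X}\one.$$
The \emph{character} of $(X,F_X)$ is the morphism
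$$\chi_X:\langle R,Q\rangle\xrightarrow{\langle\unit_X,\id\rangle}\langle X^*\otimes X,Q\rangle
\xrightarrow{c_X}\one.$$

\ssec{The product formula}

\sssec{}

The maps $F_X$ and $F_M$ induce the endomorphism
$$F_X\otimes F_M:X\otimes_RM\xrightarrow{\alpha_M}X\otimes_RQ\otimes_RM\xrightarrow{\alpha_X}X\otimes_RM.$$

\begin{prop} \label{p:product}
The object $X\otimes_RM$ is dualizable, and there is a canonical isomorphism
\begin{equation} \label{e:product}
\Tr(F_X\otimes F_M,\,X\otimes_RM)\simeq\chi_X\circ\cl(M,F_M).
\end{equation}
\end{prop}

\begin{proof}
Since $\langle-,-\rangle$ is a functor of two variables, the square in the diagram
$$
\xymatrix@C=3.2em{
\one\ar[r]^-{\unit_M} & \langle R,M\otimes M^*\rangle\ar[r]^-{\langle\id,c_M\rangle}
\ar[d]_{\langle\unit_X,\id\rangle} & \langle R,Q\rangle\ar[d]^{\langle\unit_X,\id\rangle} & \\
& \langle X^*\otimes X,M\otimes M^*\rangle\ar[r]^-{\langle\id,c_M\rangle} &
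\langle X^*\otimes X,Q\rangle\ar[r]^-{c_X} & \one
}
$$
commutes. The upper route is $\chi_X\circ\cl(M,F_M)$.

The lower left corner is $(X\otimes_RM)\otimes(M^*\otimes_RX^*)$, the tensor product of $X\otimes_RM$
with its dual. The map from $\one$ to this corner is the nested unit. The map from this corner to $\one$
applies $\alpha_M$, $\counit_M$, $\alpha_X$, $\counit_X$, in this order. The middle two act on different
tensor factors, so they can be interchanged. This map is therefore $(F_X\otimes F_M)\otimes\id$ followed
by the nested counit, and the lower route is the trace.
\end{proof}

\sssec{Example} \label{sss:M=R}

Take $M=R$ and $F_M=F$. Then $M^*=R$, the unit is $[1,1\otimes1]$, and $c_M(1\otimes1)=1$. Hence
$\cl(R,F)=[1,1]$, and \eqref{e:product} identifies each side with $c_X([\unit_X(1),1])$.

If moreover $R=\one$, then $\chi_X=\Tr(F_X,X)$, and \eqref{e:product} is the identity.

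\section{The regular character} \label{s:regular}

We return to the setting of \secref{sss:setting}. Thus $\bO=\DGCat$, $\CH=\langle\CR,\CQ\rangle$ and
$\one_\CH=[1,1]$. In this section we compute the character $\chi:\CH\to\Vect$ of the right module
$X=\CR$ with $F_X=F$.

\ssec{Corepresentability}

\sssec{} \label{sss:self-dual}

Rigidity supplies a duality datum for $X$:
$$X^*=\CR,\qquad \unit_X=\delta,\qquad \counit_X=\Gamma:\CR\otimes_\CR\CR=\CR\to\Vect.$$

Indeed, let $j:\CR\to\CR\otimes\CR$ be the functor $x\mapsto1\boxtimes x$, so that $j^R=\Gamma\otimes\Id$.
The zigzag for $X$ is $j^R\circ\delta$. It is right adjoint, as a functor of right module categories, to
$\mult\circ j=\Id$. Hence the composite of the two counits
\begin{equation} \label{e:zigzag}
j^R\circ\delta=\mult\circ j\circ j^R\circ\delta\to\mult\circ\delta\to\Id
\end{equation}
is an isomorphism. The other zigzag is treated in the same way, using $x\mapsto x\boxtimes1$.

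\begin{prop} \label{p:corep}
There is a canonical isomorphism $\chi\simeq\CHom_\CH(\one_\CH,-)$.
\end{prop}

\begin{proof}
Identify $\langle\CR\otimes\CR,\CQ\rangle$ with $\CR$ by $[y\boxtimes x,r]\mapsto F(x)ry$. Then $c_X$
becomes $\Gamma$, and $\langle\mult,\id\rangle$ becomes the functor
$$\iota:\CR\to\CH,\qquad r\mapsto[1,r].$$
Since $(\mult,\delta)$ is an adjunction of bimodule categories, $\langle\delta,\id\rangle$ is right adjoint
to $\iota$. Therefore $\chi=\Gamma\circ\iota^R\simeq\CHom_\CH(\iota(1),-)$.
\end{proof}

\sssec{}

Combining Propositions \ref{p:product} and \ref{p:corep}, we get an isomorphism in $\Vect$
$$\theta_\CM:\Tr(F_\CM,\CM)\simeq\chi(\cl(\CM,F_\CM))\simeq\CHom_\CH(\one_\CH,\cl(\CM,F_\CM)).$$
By \secref{sss:M=R}, for $\CM=\CR$ it is the adjunction isomorphism
\begin{equation} \label{e:theta}
\theta_\CR:\Tr(F,\CR)=\Gamma([\delta(1),1])=\CHom_\CR(1,\iota^R(\one_\CH))\simeq\CEnd_\CH(\one_\CH).
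\end{equation}

\ssec{The class of an object}

\sssec{} \label{sss:dual object}

Let $a\in\CR$ be compact. The functor $x\mapsto xa$ has the right adjoint
$(\Id\otimes\CHom(a,-))\circ\delta$, which is continuous and left $\CR$-linear. So this adjoint has the
form $x\mapsto xa^\vee$, and the adjunction is given by maps
$$\coev:1\to aa^\vee,\qquad \ev:a^\vee a\to1.$$
Conversely, an object with such a dual is compact, because $\CHom(a,x)\simeq\Gamma(xa^\vee)$.

\medskip

Only the case $a=1$ of the next lemma is needed for \thmref{t:main}. The general case is used in \secref{s:ST}.

\begin{lem} \label{l:class}
For $\alpha:a\to F(a)$, the endomorphism $\theta_\CR(\cl(a,\alpha))$ of $\one_\CH$ is the composite
\begin{equation} \label{e:loop}
[1,1]\xrightarrow{\coev}[1,aa^\vee]\xrightarrow{\alpha}[1,F(a)a^\vee]\simeq[a^\vee a,1]\xrightarrow{\ev}[1,1].
\end{equation}
In particular, $\theta_\CR$ sends the unit of $\Tr(F,\CR)$ to the identity.
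\end{lem}

\begin{proof}
Let $\kappa:a^\vee\boxtimes a\to\delta(1)$ be adjoint to $\ev$. We first check that $\kappa$ is the
evaluation map of \secref{sss:class object}.

Under the duality of \secref{sss:self-dual}, an object $k\in\CR\otimes\CR$ corresponds to the endofunctor
$x\mapsto j^R(xk)$. The adjunction $(\mult,\delta)$ is $\CR$-linear, so
$x\kappa:xa^\vee\boxtimes a\to\delta(x)$ is adjoint to $\ev:xa^\vee a\to x$. By the naturality of the first
counit in \eqref{e:zigzag}, the map $j^R(x\kappa)$ followed by \eqref{e:zigzag} is
$$\Gamma(xa^\vee)\otimes a\to xa^\vee a\xrightarrow{\ev}x,$$
where the first arrow comes from the counit $\Gamma(xa^\vee)\otimes1\to xa^\vee$. Under
$\Gamma(xa^\vee)\simeq\CHom(a,x)$ this is the evaluation map, naturally in $x$.

It follows that $\cl(a,\alpha)\in\Gamma([\delta(1),1])$ is the morphism
$$1\xrightarrow{\coev}aa^\vee\xrightarrow{\alpha}F(a)a^\vee=[a^\vee\boxtimes a,1]\xrightarrow{\kappa}[\delta(1),1].$$
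By \eqref{e:theta}, its image under $\theta_\CR$ is found by applying $\iota=\langle\mult,\id\rangle$ and
composing with the counit $[\mult(\delta(1)),1]\to[1,1]$. This turns $\kappa$ back into $\ev$, and gives
\eqref{e:loop}.
\end{proof}

\section{The algebra and module structures} \label{s:alg}

In this section we apply the product formula a second time, now keeping track of the left action of $\CR$
on itself. This will complete the proof of \thmref{t:main}.

\ssec{The action on the regular character}

\sssec{}

The statement we need is the following:

\begin{prop} \label{p:action}
The object $\chi\in\Funct(\CH,\Vect)$ has a canonical structure of $\Tr(F,\CR)$-module. For every
$(\CM,F_\CM)$, the isomorphism $\Tr(F_\CM,\CM)\simeq\chi(\cl(\CM,F_\CM))$ of \propref{p:product} lifts
canonically to an isomorphism of $\Tr(F,\CR)$-modules.
\end{prop}

It is proved in \secref{ss:proof action}. Let us first see that it implies the theorem.

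\sssec{Proof of \thmref{t:main}}

By \propref{p:corep} and the Yoneda lemma, the endomorphism algebra of $\chi$ is $\CEnd_\CH(\one_\CH)$.
So the module structure on $\chi$ is a homomorphism of associative algebras
$$\psi:\Tr(F,\CR)\to\CEnd_\CH(\one_\CH),$$
and each $\theta_\CM$ is an isomorphism of $\Tr(F,\CR)$-modules, where the action on the target is through $\psi$.

Take $\CM=\CR$. Then $\theta_\CR$ and $\psi$ are two maps of modules out of the free module $\Tr(F,\CR)$.
Both send the unit to the identity, the former by \lemref{l:class}. Hence they are homotopic, and $\psi$
is an isomorphism. \qed

\ssec{The category of pairs}

\sssec{}

A \emph{pair} $(\CB,\CN)$ consists of a monoidal DG category $\CB$ and a left $\CB$-module category $\CN$.
Let $\bP_{\on{str}}$ be the usual category of pairs: a morphism is a monoidal functor together with a
compatible functor between the modules. Let $\bP$ be the category with the same objects, in which both
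functors are only required to be right-lax. The two categories are symmetric monoidal under the
componentwise tensor product, with unit $(\Vect,\Vect)$.

\sssec{} \label{sss:lax}

Here is the formal definition, after \cite{JS}. For a category $I$ and a symmetric monoidal
$(\infty,2)$-category $\bO$, let $\Lax(I,\bO)$ be the category of functors $I\to\bO$ and lax natural
transformations, with the pointwise tensor product. Thus a morphism $f:x\to y$ has components $f_i$ and
2-morphisms $y(t)\circ f_i\to f_{i'}\circ x(t)$ for $t:i\to i'$.

The category $\Lax(I,\bO)$ is the limit of the categories $\Lax([n],\bO)$ over the simplices of $I$. In
turn, $\Lax([n],\bO)$ is the $n$-fold fiber product of $\Lax([1],\bO)$ over $\Lax([0],\bO)$.

\medskip

Let $\bK$ be the symmetric monoidal category freely generated by an algebra and a left module over it.
View a symmetric monoidal category $\bC$ as the functor $n_+\mapsto\bC^n$ on pointed finite sets. The space
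of pairs (algebra, module) in $\bC$ is then
\begin{equation} \label{e:end}
\Maps^\otimes(\bK,\bC)\simeq\lim_{m_+\to n_+}\Maps(\bK^m,\bC^n),
\end{equation}
the limit being over the category of twisted arrows. Accordingly,
\begin{equation} \label{e:P}
\bP:=\lim_{m_+\to n_+}\Lax(\bK^m,\DGCat^n),
\end{equation}
and $\bP_{\on{str}}$ is the same limit with $\Funct$ in place of $\Lax$.

\sssec{} \label{sss:maps to unit}

For a DG category $\CC$, a morphism $(\Vect,\CC)\to(\Vect,\Vect)$ in $\bP$ is the same as an algebra
$T\in\Vect$ together with a $T$-module in $\Funct(\CC,\Vect)$.

Indeed, the two corresponding functors $x,y:\bK\to\DGCat$ send all morphisms to equivalences. A lax
transformation between them is therefore a section of the family of categories $k\mapsto\Funct(x(k),y(k))$,
and a symmetric monoidal section is an algebra and a module in $(\Vect,\Funct(\CC,\Vect))$.

\medskip

In particular, an endomorphism of the unit of $\bP$ is an algebra in $\Vect$ with a module over it.

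\begin{lem} \label{l:ordinary}
The pair $(\CR,\CM)$ is dualizable in $\bP$. The trace of its endomorphism $(F,F_\CM)$ is the algebra
$\Tr(F,\CR)$ with the module $\Tr(F_\CM,\CM)$, as defined in \secref{sss:L}.
\end{lem}

\begin{proof}
For a symmetric monoidal category $\bC$, let $D(\bC)$ be the space of dualizable objects equipped with an
endomorphism. The ordinary trace is a natural transformation
\begin{equation} \label{e:ordinary}
D(\bC)\to\End_\bC(\one)
\end{equation}
between two functors that preserve limits in $\bC$.

In \cite[Sect. 2]{HSS}, the trace functor of a symmetric monoidal $(\infty,2)$-category $\bO$ is
\emph{defined} to be given on $n$-simplices by \eqref{e:ordinary} for $\bC=\Lax([n],\bO)$. Hence on
$I$-shaped diagrams it is given by \eqref{e:ordinary} for $\bC=\Lax(I,\bO)$. Its symmetric monoidal
structure is \emph{defined} by naturality in $\bO$, applied to the diagram $n_+\mapsto\bO^n$.

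Take $I=\bK^m$ and $\bO=\DGCat^n$, and pass to the limit. By \eqref{e:end} and \eqref{e:P}, the map
$$\Maps^\otimes(\bK,\bL)\to\Maps^\otimes(\bK,\Vect)$$
induced by $\Tr$ is \eqref{e:ordinary} for $\bC=\bP$. It remains to evaluate this map on the algebra
$(\CR,F)$ with the module $(\CM,F_\CM)$.
\end{proof}

\ssec{Relative tensor products of pairs}

To use \secref{s:char} we need geometric realizations. In $\bP_{\on{str}}$ they exist and are computed
componentwise \cite[Proposition 3.2.3.1]{Lu}, so they are preserved by the tensor product.

\begin{lem} \label{l:realizations}
The functor $\bP_{\on{str}}\to\bP$ preserves geometric realizations.
\end{lem}

\begin{proof}
A cocone in a limit of categories is a colimit as soon as all its projections are. A realization in
$\bP_{\on{str}}$ projects to a pointwise realization in each $\Funct(\bK^m,\DGCat^n)$. So, by
\secref{sss:lax}, it is enough to show that
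$$\Funct([1],\DGCat)\to\Lax([1],\DGCat)$$
preserves colimits. This functor has a right adjoint. It sends $s:\CC_0\to\CC_1$ to the projection onto
$\CC_1$ from the DG category of triples $(c_0,\,c_1,\,s(c_0)\to c_1)$.
\end{proof}

\sssec{} \label{sss:hat}

We adjoin the remaining realizations formally. Let $\widehat\bP$ be the category of presheaves on $\bP$
(in a larger universe) that send the realizations coming from $\bP_{\on{str}}$ to limits. This class of
diagrams is stable under tensoring with any object. Hence Day convolution descends to a tensor product on
$\widehat\bP$ that preserves colimits in each variable \cite[Corollary 4.8.1.12 and Proposition 2.2.1.9]{Lu}.

By \lemref{l:realizations}, the Yoneda embedding is a fully faithful symmetric monoidal functor
$\bP\to\widehat\bP$. Its restriction to $\bP_{\on{str}}$ preserves geometric realizations.

This construction is functorial in a symmetric monoidal category with a tensor-stable class of
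realizations. In particular, the functors
$$(\CB,\CN)\mapsto\CN\qquad\text{and}\qquad(\CB,\CN)\mapsto(\CB,\CB)$$
extend to colimit-preserving symmetric monoidal functors on $\widehat\bP$. For the first of them, we
enlarge $\DGCat$ in the same way, retaining all its realizations.

\ssec{Proof of \propref{p:action}} \label{ss:proof action}

\sssec{}

We apply \secref{s:char} to $\bO=\widehat\bP$ and
$$R:=(\Vect,\CR),\qquad M:=(\Vect,\CM),\qquad X:=(\CR,\CR).$$

The algebra $R$ and its dualizable left module $M$, with their endomorphisms, are the images of $\CR$ and
$\CM$ under the functor $\CC\mapsto(\Vect,\CC)$. This functor is symmetric monoidal and preserves
realizations. So $\HH(R,F)=(\Vect,\CH)$, and the class of $M$ is the image of $\cl(\CM,F_\CM)$.

\sssec{}

In the pair $X$, the first component acts on the second by left multiplication. Right multiplication on
the second component makes $X$ a right $R$-module in $\bP_{\on{str}}$, with the semilinear endomorphism
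$F_X=(F,F)$. By \lemref{l:ordinary}, $X$ is dualizable in $\bP$. So it has a character
$$\chi_X:(\Vect,\CH)\to(\Vect,\Vect).$$

This is a morphism in $\bP$, because $\bP\to\widehat\bP$ is fully faithful. By \secref{sss:maps to unit},
it consists of an algebra $T$ and a $T$-module in $\Funct(\CH,\Vect)$. Applying $(\CB,\CN)\mapsto\CN$, we
see that the functor underlying this module is $\chi$.

\sssec{}

Computing componentwise, we find $X\otimes_RM\simeq(\CR,\CM)$, with $F_X\otimes F_M=(F,F_\CM)$.
So \propref{p:product} and \lemref{l:ordinary} give an isomorphism of pairs (algebra, module)
\begin{equation} \label{e:pairs}
\bigl(\Tr(F,\CR),\,\Tr(F_\CM,\CM)\bigr)\simeq\bigl(T,\,\chi(\cl(\CM,F_\CM))\bigr).
\end{equation}

Applying $(\CB,\CN)\mapsto\CN$ shows that the second component of \eqref{e:pairs} lifts the product formula
in $\DGCat$. The functor $(\CB,\CN)\mapsto(\CB,\CB)$ sends $R$ and $M$, with all their structure, to the
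unit object. By \secref{sss:M=R}, it follows that $T=\Tr(F,\CR)$ and that the first component of
\eqref{e:pairs} is the identity, for every $\CM$. \qed

\begin{rem}
Suppose that $\CR$ and $F$ are symmetric monoidal. Then $\theta_\CR$ also lifts to an isomorphism of
commutative algebras, as noted in \cite[Remark 3.8.7]{GKRV}. To see this, let $\bK$ be freely generated by
a commutative algebra, and repeat the argument with $R=M=X=\CR$. It makes $\chi$ right-lax symmetric
monoidal, with $\chi(\one_\CH)\simeq\Tr(F,\CR)$ as commutative algebras. By adjunction, the unit of this
algebra gives a symmetric monoidal transformation $\CHom_\CH(\one_\CH,-)\to\chi$. By \lemref{l:class}, it
is inverse to the isomorphism of \propref{p:corep}. Now evaluate at $\one_\CH$.
\end{rem}

\section{The ``S=T'' identity} \label{s:ST}

From now on $\CR$ and $F$ are symmetric monoidal. We first describe the Hecke operators in this
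generality, and then specialize to shtukas. The action of $b\in\CR$ on $\CM$ is denoted by $H_b$.

\ssec{Hecke operators}

\sssec{}

The category $\CH$ is now the pushout of the symmetric monoidal functors
$$\CR\xleftarrow{\ \mult\ }\CR\otimes\CR\xrightarrow{\ \mult\circ(F\otimes\Id)\ }\CR,$$
and $\one_\CH$ is its unit. The isomorphism $[1,F(x)y]\simeq[yx,1]$ is the commutativity datum of the
pushout square. It is symmetric monoidal in $x\boxtimes y$, so it is the tensor product of its restrictions
$$\sigma_1:[1,F(x)]\simeq[x,1]\qquad\text{and}\qquad\sigma_2:[1,y]\simeq[y,1].$$
Put $\tau:=\sigma_2^{-1}\circ\sigma_1:\iota\circ F\simeq\iota$.

\medskip

Let $a\in\CR$ be compact and let $\alpha:a\to F(a)$ be a morphism. Use $\sigma_2$ to identify the last
arrow of \eqref{e:loop} with $\iota(\ev)$. Then \lemref{l:class} says that
\begin{equation} \label{e:s}
\theta_\CR(\cl(a,\alpha))=s(a,\alpha):=\Tr\bigl(\tau_a\circ\iota(\alpha),\,\iota(a)\bigr),
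\end{equation}
where the trace is taken in the symmetric monoidal category $\CH$.

\sssec{}

For any $b\in\CR$, the endofunctor $G:=H_b\circ F_\CM$ is again semilinear. Passing from $F_\CM$ to $G$
composes the map $c_\CM$ of \secref{sss:class module} with multiplication by $b$ on $\CQ$. The latter
induces $\iota(b)\otimes-$ on $\CH$. Hence $\cl(\CM,G)\simeq\iota(b)\otimes\cl(\CM,F_\CM)$, and
\thmref{t:main} for $(\CM,G)$ reads
\begin{equation} \label{e:legs}
\Tr(H_b\circ F_\CM,\CM)\simeq\CHom_\CH\bigl(\one_\CH,\,\iota(b)\otimes\cl(\CM,F_\CM)\bigr).
\end{equation}

The functor $H_a$, with the transformation $H_a\circ G\xrightarrow{\alpha}H_{F(a)}\circ G\simeq G\circ H_a$,
is an endomorphism of $(\CM,G)$ in $\bL$. Its image under $\Tr$ is the \emph{Hecke operator} $T(a,\alpha)$
on $\Tr(G,\CM)$.

\begin{prop} \label{p:Hecke}
Under \eqref{e:legs}, the operator $T(a,\alpha)$ is induced by the endomorphism $s(a,\alpha)\otimes\id$ of
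$\iota(b)\otimes\cl(\CM,F_\CM)$.
\end{prop}

\begin{proof}
The above endomorphism of $(\CM,G)$ is the composite
$$(\Vect,\Id)\otimes(\CM,G)\xrightarrow{(a,\alpha)\otimes\id}(\CR,F)\otimes(\CM,G)\to(\CM,G).$$
So $T(a,\alpha)$ is the action of $\cl(a,\alpha)$. By \thmref{t:main} and \eqref{e:s}, it corresponds to
$f\mapsto f\circ s(a,\alpha)$. Finally, for any endomorphism $s$ of the unit we have
$f\circ s=s\otimes f=(s\otimes\id)\circ f$.
\end{proof}

\ssec{Shtukas}

\sssec{}

Let $\CA$ be a rigid symmetric monoidal DG category, and $Y$ a space. Let $\CA^{\otimes Y}$ be the colimit
of the constant $Y$-diagram with value $\CA$, taken in symmetric monoidal DG categories. For a finite set
$J$, a point $y\in Y^J$ gives a functor $\CA^{\otimes J}\to\CA^{\otimes Y}$, written $r\mapsto r_y$.

\medskip

The next lemma is \cite[Proposition 1.8.3]{GKRV}; we include a proof.

\begin{lem} \label{l:rigid}
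The category $\CR:=\CA^{\otimes Y}$ is rigid.
\end{lem}

\begin{proof}
The space $Y$ is the colimit of the finite sets $I$ mapping to it. The index category has finite
coproducts, so it is sifted. Hence $\CR$ and $\CR\otimes\CR$ are the colimits in $\DGCat$ of the rigid
categories $\CA^{\otimes I}$ and $\CA^{\otimes I}\otimes\CA^{\otimes I}$.

The transition functors are built from the unit and the product of $\CA$, so they have continuous right
adjoints. Such a colimit is also the limit along the right adjoints
\cite[Chapter 1, Proposition 2.5.7]{GR}. Thus the right adjoints of the functors
$\ins_I:\CA^{\otimes I}\to\CR$ are continuous and jointly conservative, and the same holds for
$\ins_I\otimes\ins_I$. The case $I=\emptyset$ shows that $\Gamma$ is continuous. The isomorphisms
$$(\ins_I\otimes\ins_I)^R\circ\delta_\CR\simeq\delta_{\CA^{\otimes I}}\circ\ins_I^R$$
show that $\delta_\CR$ is continuous.

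Over a rigid category, a continuous right adjoint of a linear functor is linear
\cite[Chapter 1, Lemma 9.3.6]{GR}. So $\delta_\CR$ commutes with the action of each
$\CA^{\otimes I}\otimes\CA^{\otimes I}$. The images of these categories generate $\CR\otimes\CR$ under
colimits, so $\delta_\CR$ is $(\CR\otimes\CR)$-linear.
\end{proof}

\sssec{}

Let $\phi$ be an endomorphism of $Y$, and let $F$ be the induced endofunctor of $\CR=\CA^{\otimes Y}$.
Let $Y/\phi$ be the pushout of the maps $(\id,\id)$ and $(\phi,\id)$ from $Y\sqcup Y$ to $Y$. Write
$y\mapsto\bar y$ for the projection $Y\to Y/\phi$.

Since $Y\mapsto\CA^{\otimes Y}$ preserves pushouts, we have $\CH\simeq\CA^{\otimes Y/\phi}$. Under this
equivalence $\iota(r_y)=r_{\bar y}$, and $\tau$ is induced by the tautological homotopy from
$\overline{\phi(y)}$ to $\bar y$.

\medskip

For $(\CM,F_\CM)$ as before, the \emph{universal shtuka} is $\Sht:=\cl(\CM,F_\CM)$. For $y\in Y^J$ and
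$r\in\CA^{\otimes J}$, the \emph{$J$-legged shtuka} is
\begin{equation} \label{e:Sht}
\Sht_J(\bar y,r):=\CHom_\CH(\one_\CH,\,r_{\bar y}\otimes\Sht)\simeq\Tr(H_{r_y}\circ F_\CM,\CM),
\end{equation}
where the isomorphism is \eqref{e:legs}.

\ssec{The operators $S$ and $T$}

\sssec{}

Let $a\in\CA$ be compact. Let $y_0\in Y$ be a fixed point, that is, a point with a path to $\phi(y_0)$.
The object $a_{y_0}\in\CR$ is dualizable, hence compact (see \secref{sss:dual object}), and the path gives
an isomorphism $\alpha:a_{y_0}\to F(a_{y_0})$. The operator $T$ is $T(a_{y_0},\alpha)$, acting on the
right-hand side of \eqref{e:Sht}.

\sssec{}

Let $\gamma$ be the loop $\bar y_0\to\overline{\phi(y_0)}\to\bar y_0$ in $Y/\phi$, formed by the given path
and the tautological homotopy. This is the orientation used in
\cite[Sect. 4.1.4 and Proposition 4.3.5]{GKRV}. The monodromy of $a_{\bar y_0}$ along $\gamma$ is then
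$\tau\circ\iota(\alpha)$.

\medskip

Put $w:=\delta_\CA(1)\in\CA\otimes\CA$, and let $\kappa:a\boxtimes a^\vee\to w$ be adjoint to the evaluation.
Put $\xi_a:=\mult(\kappa)\circ\coev$. The corresponding \emph{excursion} is the endomorphism
\begin{equation} \label{e:excursion}
\one_\CH\xrightarrow{\xi_a}\mult(w)_{\bar y_0}\simeq w_{\bar y_0,\bar y_0}\xrightarrow{\on{mon}}
w_{\bar y_0,\bar y_0}\simeq\mult(w)_{\bar y_0}\xrightarrow{\counit}\one_\CH,
\end{equation}
where $\on{mon}$ moves the first point along $\gamma$ and keeps the second fixed.

The operator $S$ on $\Sht_J(\bar y,r)$ is the image of \eqref{e:excursion} under
$\CHom_\CH(\one_\CH,-\otimes r_{\bar y}\otimes\Sht)$. In other words, it creates two new legs at
$\bar y_0$, carries one of them around $\gamma$, and annihilates them.

\medskip

The following is \cite[Theorem 5.6.7]{GKRV}; the case $J=\emptyset$ is \cite[Theorem 5.5.5]{GKRV}.

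\begin{thm} \label{t:S=T}
Under the isomorphism \eqref{e:Sht}, we have $S=T$.
\end{thm}

\begin{proof}
Monodromy is natural with respect to $\kappa$, and $\counit\circ\mult(\kappa)=\ev$. So
\eqref{e:excursion} equals
$$\one_\CH\xrightarrow{\coev}a_{\bar y_0}\otimes a^\vee_{\bar y_0}
\xrightarrow{(\tau\circ\iota(\alpha))\otimes\id}
a_{\bar y_0}\otimes a^\vee_{\bar y_0}\xrightarrow{\ev}\one_\CH,$$
which is $s(a_{y_0},\alpha)$. The theorem is now \propref{p:Hecke} with $b=r_y$.
\end{proof}

\end{document}
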